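\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,slashed}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bi}{\mathsf{i}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}^0}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\Cl}{\mathbb{C}\mathrm{l}}
\newcommand{\GQ}{\mathrm{GQ}}
\newcommand{\pol}{\mathrm{pol}}
\newcommand{\conf}{\mathrm{conf}}
\newcommand{\Vect}{\mathrm{Vect}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\SO}{\mathrm{SO}}
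\newcommand{\End}{\mathrm{End}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\ds}{\slashed{\partial}}
\newcommand{\Ds}{\slashed{D}}

\title{A short route\\ from the supercotangent bundle\\ to the spinor bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Michel's theorem that geometric quantization of the
supercotangent bundle of $(M,g)$ produces the spinor bundle and sends the
conformal comoment map to the Kosmann Lie derivative. The polarized functions
form a left ideal of the Clifford bundle, and the half-form correction turns
conjugation on this ideal into left multiplication. This one identity yields
both the spinor bundle and the operators acting on it.

We also give a short proof of the accompanying classification of conformally
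invariant operators on spinor densities. In even dimension it adds one family
to the original list.
\end{abstract}

\section{Introduction}

A classical spinning particle on a pseudo-Riemannian manifold $(M,g)$ has as
phase space the supercotangent bundle $\cM=T^*M\times_M\Pi TM$ \cite{Get83},
with the symplectic form of Rothstein \cite{Rot90}. The quantum particle is
described by spinor fields. Michel \cite{Mic12} showed that geometric
quantization leads from the first picture to the second, and that it carries
the conformal symmetries along.

His proof has four stages. The conformal vector fields are lifted to $\cM$ by a
computation in coordinates. A single odd fiber is then quantized, with the help
of a second polarization and of explicit Gaussian wave functions. The result is
compared with the Moyal product. Finally, the local models are glued through
adapted Darboux coordinates. The fiberwise problem is also treated in
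\cite{Kos77,Vor90,Tuy92} and, with half-forms, by Wu \cite{Wu10,Wu19}. The Weyl
quantization of \cite{GMX} applies to all polynomial functions on $\cM$, but it
takes the spinor bundle as given.

We prove the theorem directly on $M$, with none of these devices. The functions
$J_X$ and $\cJ_X$ below are the comoments of $X$ on $T^*M$ and on $\cM$; they
and the quantization scheme are recalled in Sections \ref{S3} and \ref{S4}. We
write $\cA_{\le2}$ for the functions of degree at most $2$, the momenta $p_i$
having degree $2$ and the odd coordinates $\xi^i$ degree $1$.

\begin{thm}\label{main}
Let $(M,g)$ have dimension $n=2m$ and any signature. Let $N\subset T^\bbC M$ be
a maximal isotropic subbundle with even first Chern class, and quantize $\cM$
with the polarization defined by $N$.
\begin{enumerate}
\item The quantum space is $\Gamma(\sS)$, where $\sS$ is the spinor bundle of a
spin structure on $(M,g)$. The operators $\gamma^i=\sqrt2\,\cQ_\GQ(\xi^i)$ are
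its Clifford matrices, and they induce an isomorphism $\Cl(M,g)\simeq\End(\sS)$.
\item There is a unique linear map $\cQ_\GQ$ on $\cA_{\le2}$ which is given by
geometric quantization on the quantizable functions and by the Weyl rule on the
quadratic forms in $\xi$. It satisfies
$[\cQ_\GQ(f),\cQ_\GQ(f')]=\frac\hbar\bi\cQ_\GQ(\{f,f'\})$.
\item If $\nabla$ is the spinor covariant derivative and $\sL$ the Kosmann Lie
derivative, then
\[
\boxed{\;\cQ_\GQ(J_X)=\frac\hbar\bi\nabla_X\quad\big(X\in\Vect(M)\big),\qquad
\cQ_\GQ(\cJ_X)=\frac\hbar\bi\sL_X\quad\big(X\in\conf(M,g)\big).\;}
\]
\end{enumerate}
If $M$ is only assumed to be spin, the local quantizations glue and both
formulas remain true.
\end{thm}

The proof rests on two observations. First, the prequantum operators of the
$\xi^i$ are the left multiplications of the Clifford bundle, and the odd
polarization equations are right multiplications. The polarized functions are
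therefore a left ideal, and no equation has to be solved. Second, the natural
action on this ideal is by conjugation, $\psi\mapsto s\psi s^{-1}$. The right
factor acts as a scalar, which the half-forms cancel. What remains is the spin
representation $\psi\mapsto s\psi$.

The ingredients are classical, and our contribution is to combine them. Spinors
as a left ideal go back to Chevalley \cite{Che54}, and the two anticommuting
Clifford actions on an exterior algebra are standard \cite{LMi89}. The link
between spin structures and square roots of $\Lambda^mN$ is known from
\cite{Hit74} in the Hermitian case and for general isotropic subbundles from,
e.g., \cite[Example 2.11]{KRe}. The grading of $\cM$ and the reading of degree
$2$ functions as metric derivations are due to Roytenberg \cite{Roy02}. For
Kosmann's derivative \cite{Kos72} as the lift of a metric derivation, see
\cite{BGa92,FFFG}.

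The introduction of \cite{Mic12} states a second theorem, which we also reprove.
Here $\mathsf D^{\lambda,\mu}$ is the space of differential operators from spinor
$\lambda$-densities to spinor $\mu$-densities, and
$\chi=(\vol_g)_{i_1\cdots i_n}\gamma^{i_1}\cdots\gamma^{i_n}$ is the chirality.

\begin{thm}\label{second}
Let $(M,g)$ be a connected, oriented, conformally flat spin manifold of
dimension $n\ge2$. The conformally invariant elements of the modules
$\mathsf D^{\lambda,\mu}$ are exactly the following, with $b,c\in\bbC$:
\begin{enumerate}
\item $b+c\chi\in\mathsf D^{\lambda,\lambda}$, for any $\lambda$;
\item $(b+c\chi)\Ds_k\in\mathsf D^{\frac{n-k}{2n},\frac{n+k}{2n}}$, for odd
$k\ge1$, where $\Ds_k$ is a global operator equal to $(\gamma^i\partial_i)^k$ in
conformal charts.
\end{enumerate}
The operator $\Ds_1$ is the Dirac operator $\gamma^i\nabla_i$.
\end{thm}

Up to constants, $\Ds_{2s+1}$ is the operator $\mathcal N(\Delta R^s)$ of
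\cite{Mic12}, and $\chi\Ds_1$ is the twisted Dirac operator. For even $n$, the
list in \cite[Theorem 1.2]{Mic12} omits $\chi\Ds_k$ with $k\ge3$. These operators
must be included, since they are composites of two operators on that list.

The classification itself is known in representation theory \cite{BCo85}. The
proof of K\v ri\v zka and Somberg \cite{KSo} uses Verma modules and the Fischer
decomposition, and that of \cite{Mic12} uses Weyl's invariant theory and normal
ordering. The covariance of $\Ds_k$ has been derived from the ambient metric
\cite{HSp01}, from Knapp--Stein operators \cite{COr20} and, for higher spin
analogues, from commutators with the special conformal generators \cite{DWR}. We
obtain existence and non-existence together, by iterating Kosmann's first order
identity and testing the result on two vectors.

Section \ref{S2} contains the algebraic identity. Section \ref{S3} computes the
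Hamiltonian vector fields and the comoment map. Theorem \ref{main} is proved in
Section \ref{S4} and Theorem \ref{second} in Section \ref{S5}. No result of
\cite{Mic12} is used.

\section{Preliminaries}\label{S2}

We put $E=T^\bbC M$ and identify it with $E^*$ through $g$. Repeated indices are
summed, and $T_{[ij]}=\frac12(T_{ij}-T_{ji})$. A tensor $A_{ij}$ acts on vectors
by $A(v)_j=v^iA_{ij}$.

\subsection{Spinors as a left ideal}

Let $V=\bbR^{p,q}\otimes\bbC$, and let $C$ be its Clifford algebra, with
$vw+wv=-2g(v,w)$. Let $a\mapsto a^t$ be the anti-automorphism of $C$ fixing $V$.
The group $\Spin(V)$ consists of the products of an even number of vectors of
square $-1$, so its elements satisfy $s^{-1}=s^t$. It is connected for $n\ge2$,
and $\Ad s:v\mapsto svs^{-1}$ maps it onto $\SO(V)$ with kernel $\{\pm1\}$. The
inverse of the differential of $\Ad$ is
\[
\tau(A)=\tfrac14A_{ij}\gamma^i\gamma^j,\qquad [\tau(A),v]=A(v).
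\]
For $n$ even, $C$ is a full matrix algebra. See \cite{Che54,LMi89} for these
facts.

Suppose that $n=2m$. Fix a maximal isotropic subspace $W\subset V$ with basis
$w_1,\dots,w_m$, and set
\[
\nu=w_1\cdots w_m,\qquad \Sigma=\{a\in C\mid aW=0\},\qquad
G=\{s\in\Spin(V)\mid sWs^{-1}=W\}.
\]

\begin{lem}\label{key}
\begin{enumerate}
\item We have $\Sigma=C\nu$, and left multiplication gives $C\simeq\End(\Sigma)$.
A vector $v$ with $\Sigma v=0$ lies in $W$.
\item There is a character $\kappa$ of $G$ such that $\kappa(-1)=-1$,
$\kappa(s)^2=\det(\Ad s|_W)$, and
\begin{equation}\label{group}
\boxed{\;\kappa(s)^{-1}\,s\psi s^{-1}=s\psi\qquad(s\in G,\ \psi\in\Sigma).\;}
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
Let $W'$ be an isotropic complement of $W$. Multiplication identifies
$\Lambda W'\otimes\Lambda W$ with $C$, and the annihilator of $W$ in $\Lambda W$
is $\bbC\nu$. Hence $\Sigma=\Lambda W'\cdot\nu=C\nu$. This module has dimension
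$2^m$, so $C\simeq\End(\Sigma)$. If $\nu v=0$, then $v\nu=0$ because
$\nu^t=\pm\nu$, and so $v$ has no component in $W'$.

On $\Sigma\simeq\Lambda W'$ the vectors of $W$ act by contractions. Thus
$\bbC\nu$ is the set of elements of $C$ killed by $W$ on both sides. For $s\in G$,
the element $\nu s^{-1}$ has this property. Therefore $\nu s^{-1}=\kappa(s)\nu$
for a character $\kappa$ with $\kappa(-1)=-1$, which gives \eqref{group}. Applying
$t$, we get $s\nu=\kappa(s)\nu$. Hence
$\det(\Ad s|_W)\,\nu=s\nu s^{-1}=\kappa(s)^2\nu$.
\end{proof}

Differentiating \eqref{group}, we obtain, for every $B\in\mathfrak{so}(V)$
preserving $W$,
\begin{equation}\label{alg}
[\tau(B),\psi]-\tfrac12\tr(B|_W)\,\psi=\tau(B)\psi .
\end{equation}

\subsection{The spin lift of a metric derivation}\label{lift}

A spin structure is a lift of the oriented orthonormal frame bundle to the
preimage of $\SO(p,q)$ in $\Spin(V)$. Its spinor bundle $\sS$ is associated with
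an irreducible $C$-module. By extending the structure group to $\Spin(V)$, we may
compute in complex spin frames.

A \emph{metric derivation} over a vector field $X$ is an operator $D=\nabla_X+A$
on $\Gamma(E)$, where $\nabla$ is the Levi-Civita connection and $A$ is skew. It
extends to a derivation of $\Gamma(\Lambda E)$ and of $\Gamma(\Cl(M,g))$. In a
spin frame it reads $X+B$, with $B$ valued in $\mathfrak{so}(V)$. Its \emph{spin
lift} is the operator
\[
D^\sS=X+\tau(B)
\]
on $\Gamma(\sS)$. Since $\tau$ inverts the differential of $\Ad$, the lift does
not depend on the frame, and
\begin{equation}\label{functor}
[D^\sS,D'^{\,\sS}]=[D,D']^\sS,\qquad
[D^\sS,a]=Da\quad\text{for }a\in\Gamma(\Cl(M,g)).
\end{equation}
By definition, the spinor covariant derivative is the lift of $\nabla_X$, and it
is denoted by the same symbol. Thus $(\nabla_X+A)^\sS=\nabla_X+\tau(A)$. The
Kosmann Lie derivative \cite{Kos72} is
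\begin{equation}\label{kos}
\sL_X=\nabla_X+\tfrac14\,\partial_{[j}X_{i]}\,\gamma^i\gamma^j .
\end{equation}

\section{Geometry of the supercotangent bundle}\label{S3}

\subsection{Hamiltonians of degree at most two}

In natural coordinates $(x^i,p_i,\xi^i)$, the symplectic form of $\cM$ is
$\omega=d\alpha$, where \cite{Rot90}
\[
\alpha=p_i\,dx^i+\frac{\hbar}{2\bi}\,g_{ij}\xi^i\,d^\nabla\xi^j,\qquad
d^\nabla\xi^j=d\xi^j+\Gamma^j_{kl}\xi^k dx^l .
\]
Functions are complex valued, and those independent of $p$ form
$\Gamma(\Lambda E)$. For $v\in\Gamma(E)$, let $\varepsilon_v$ be multiplication by
$v=v_i\xi^i$, and let $\iota_v=v^i\partial_{\xi^i}$. The sign rule for odd vector
fields gives $\langle\iota_v,\alpha\rangle=-\frac{\hbar}{2\bi}v$. The Hamiltonian
vector field and the Poisson bracket are defined by
$\langle H_f,\omega\rangle=-df$ and $\{f,f'\}=H_ff'$.

The Euler vector field $\cE=2p_i\partial_{p_i}+\xi^i\partial_{\xi^i}$ satisfies
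$L_\cE\alpha=2\alpha$ and $\langle\cE,\alpha\rangle=0$. By Cartan's formula,
$\langle\cE,\omega\rangle=2\alpha$. Contracting with $H_f$, we find
\begin{equation}\label{euler}
\langle H_f,\alpha\rangle=\tfrac12\,\cE f .
\end{equation}
Let $\cA_k=\{f\mid\cE f=kf\}$. Smooth homogeneous functions of $p$ are
polynomials. So $\cA_k=0$ for $k<0$, $\cA_0=C^\infty(M)$, $\cA_1=\Gamma(E)$, and
$\cA_2$ consists of the functions
\[
f_{X,A}=p_iX^i+\frac{\hbar}{2\bi}A_{ij}\xi^i\xi^j,\qquad A_{ij}=-A_{ji}.
\]
Since $L_\cE\omega=2\omega$, we have $\{\cA_k,\cA_l\}\subset\cA_{k+l-2}$. In
particular, $\cA_{\le2}=\cA_0\oplus\cA_1\oplus\cA_2$ is a Lie superalgebra.

\begin{lem}\label{ham}
Let $h\in\cA_0$, $v\in\cA_1$ and $f=f_{X,A}$. On $\Gamma(\Lambda E)$ we have
\[
H_h=0,\qquad H_v=-\frac\bi\hbar\,\iota_v,\qquad H_f=D_f:=\nabla_X+A .
\]
\end{lem}

\begin{proof}
The algebra $\Gamma(\Lambda E)$ is generated by $\cA_0$ and $\cA_1$. For degree
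reasons, $H_h$ vanishes on it and $H_v$ acts as some contraction $\iota_w$. Then
\eqref{euler} reads $-\frac{\hbar}{2\bi}w=\frac12v$, which gives $w$. In
particular, $\{v,v'\}=-\frac\bi\hbar g(v,v')$.

The field $H_f$ preserves $\cA_0$ and $\cA_1$ and is a derivation of this bracket.
It therefore acts as a metric derivation $\nabla_{X'}+A'$. This means that
$\langle H_f,dx^i\rangle=X'^i$ and $\langle H_f,d^\nabla\xi^j\rangle=A'(\xi^j)$.
Now \eqref{euler} reads $f_{X',A'}=f$, so $X'=X$ and $A'=A$.
\end{proof}

\subsection{The Hamiltonian lift of conformal vector fields}

The comoment of $X$ on $T^*M$ is $J_X=p_iX^i=f_{X,0}$. The comoment on $\cM$ is
defined in \cite{Mic12} through the odd $1$-form $\beta=\xi_j\,dx^j$, as follows.

\begin{prop}\label{comoment}
A vector field $X$ on $M$ has an even lift $\tilde X$ to $\cM$ with
$L_{\tilde X}\alpha=0$ and $L_{\tilde X}\beta=\sigma\beta$, where
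$\sigma\in C^\infty(M)$, if and only if $L_Xg=2\sigma g$. The lift is then
unique, and it acts on $\Gamma(E)$ as $L_X+\sigma$. Its comoment is
\[
\cJ_X:=\langle\tilde X,\alpha\rangle
=p_iX^i+\frac{\hbar}{2\bi}\,\partial_{[j}X_{i]}\,\xi^i\xi^j .
\]
\end{prop}

\begin{proof}
By Cartan's formula, $L_{\tilde X}\alpha=0$ means that $\tilde X=H_f$ with
$f=\langle\tilde X,\alpha\rangle$. By \eqref{euler}, the lifts of $X$ preserving
$\alpha$ are thus exactly the fields $H_f$ with $f=f_{X,A}$. The function $\xi_j$
is the section $\partial_j$ of $E$, so
\[
L_{H_f}\beta=(D_f\partial_j)\,dx^j+\xi_k\,dX^k
=\big(D_f\partial_j-[X,\partial_j]\big)\,dx^j .
\]
This equals $\sigma\beta$ if and only if $D_f=L_X+\sigma$, that is,
$A_{ij}=\sigma g_{ij}-\nabla_iX_j$. The latter tensor is skew if and only if
$L_Xg=2\sigma g$, and it then equals $\partial_{[j}X_{i]}$.
\end{proof}

\section{Geometric quantization and spinor geometry}\label{S4}

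\subsection{The quantization scheme}

We use the same scheme as \cite{Mic12}. Since $\omega$ is exact, the prequantum
bundle is trivial, and $f$ acts on functions by
$\hat f=\frac\hbar\bi H_f+f-\langle H_f,\alpha\rangle$. By \eqref{euler} and Lemma
\ref{ham}, the operators of $h\in\cA_0$, $v\in\cA_1$ and $f\in\cA_2$ restrict on
$\Gamma(\Lambda E)$ to
\begin{equation}\label{preq}
\hat h=h,\qquad \hat v=\tfrac12\varepsilon_v-\iota_v,\qquad
\hat f=\frac\hbar\bi D_f .
\end{equation}

The polarization $\cP_N$ is spanned by the $\partial_{p_i}$ and by the $\iota_v$
with $v\in\Gamma(N)$. A function $\phi$ is polarized if
$Y\phi=\frac\bi\hbar\langle Y,\alpha\rangle\phi$ for all $Y$ in $\cP_N$. The
polarized functions therefore form the space
\begin{equation}\label{pol}
\cH_\pol=\big\{\phi\in\Gamma(\Lambda E)\ \big|\
(\tfrac12\varepsilon_v+\iota_v)\phi=0\ \text{ for all }v\in\Gamma(N)\big\}.
\end{equation}

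The linear odd functions that are constant along $\cP_N$ are the sections of
$N\simeq(E/N)^*$. On an odd space the Berezinian is the inverse of the
determinant. So the half-forms are the sections of a line bundle $\delta$ with
$\delta^{\otimes2}=(\Lambda^mN)^{-1}$, which exists because $c_1(N)$ is even. The
quantum space is $\cH_\GQ=\cH_\pol\otimes_{C^\infty(M)}\Gamma(\delta)$.

A function $f$ is \emph{quantizable} if $\hat f$ preserves $\cH_\pol$. In that
case
\begin{equation}\label{gq}
\cQ_\GQ(f)=\hat f\otimes1+1\otimes\frac\hbar\bi L_{H_f}.
\end{equation}
In degree at most $1$, the field $H_f$ only translates the fibers of $\cM$, and it
acts trivially on half-forms. In degree $2$, if $D_f$ preserves $N$, then
$L_{H_f}$ is the derivation of $\delta$ induced by $D_f|_N$.

In general, neither $J_X$ nor $\cJ_X$ is quantizable. As in \cite{Mic12}, formula
\eqref{gq} is supplemented by the \emph{Weyl rule}
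\begin{equation}\label{weyl}
\cQ_\GQ(A_{ij}\xi^i\xi^j)=A_{ij}\,\cQ_\GQ(\xi^i)\,\cQ_\GQ(\xi^j),
\qquad A_{ij}=-A_{ji}.
\end{equation}
The compatibility of \eqref{gq} with \eqref{weyl} is part of Theorem \ref{main}.

\subsection{From polarized functions to the spinor bundle}

Let $I=\{a\in\Cl(M,g)\mid aN=0\}$. This is a bundle of left ideals, with typical
fiber $\Sigma$.

\begin{lem}\label{ideal}
There is an isomorphism $\cH_\pol\simeq\Gamma(I)$ under which $\sqrt2\,\hat v$
becomes left multiplication by $v$. A function $f\in\cA_2$ is quantizable if and
only if $D_f$ preserves $\Gamma(N)$, and then $\frac\bi\hbar\hat f$ becomes the
derivation $D_f$ of the Clifford bundle.
\end{lem}

\begin{proof}
Put $\ell(v)=\sqrt2(\frac12\varepsilon_v-\iota_v)$ and
$r(v)=\sqrt2(\frac12\varepsilon_v+\iota_v)$. Then
\[
\ell(v)^2=-g(v,v),\qquad r(v)\ell(w)=-\ell(w)r(v),\qquad r(v)1=\ell(v)1 .
\]
By the first relation, $\ell$ extends to an action of $\Cl(M,g)$ on $\Lambda E$.
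The map $\Phi(a)=\ell(a)1$ sends a product $v_1\cdots v_k$ of orthogonal vectors to
$2^{-k/2}v_1\wedge\dots\wedge v_k$. It is therefore bijective. It commutes with
metric derivations, since it is built from $g$ alone. For $a$ of parity $|a|$, the
three relations give
\[
\ell(v)\Phi(a)=\Phi(va),\qquad r(v)\Phi(a)=(-1)^{|a|}\Phi(av).
\]
Comparing with \eqref{preq} and \eqref{pol}, we see that $\Phi$ maps $\Gamma(I)$
onto $\cH_\pol$ and transforms the operators as stated.

For $\psi\in\Gamma(I)$ and $v\in\Gamma(N)$, differentiating $\psi v=0$ gives
$(D_f\psi)v=-\psi\,(D_fv)$. By Lemma \ref{key}(1), it follows that $D_f$ preserves
$\Gamma(I)$ if and only if it preserves $\Gamma(N)$.
\end{proof}

Hence $\cH_\GQ=\Gamma(\sS)$ with $\sS=I\otimes\delta$.

\begin{prop}\label{spinor}
The bundle $\sS$ is the spinor bundle of a spin structure on $(M,g)$, with
Clifford multiplication given by left multiplication on $I$. If $f\in\cA_2$ is
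quantizable, then the operator \eqref{gq} equals $\frac\hbar\bi D_f^\sS$.
\end{prop}

\begin{proof}
Let $\cF$ be the bundle of pairs $(u,z)$, where $u:V\to E_x$ is an isometry with
$u(W)=N_x$, and $z\in\delta_x$ satisfies $z^2=u(\nu)^{-1}$. It has local sections,
since a local frame of $N$ extends to a null frame of $E$. The group $G$ acts on
$\cF$ by
\[
(u,z)\cdot s=\big(u\circ\Ad s,\ \kappa(s)^{-1}z\big).
\]
An isometry preserving $W$ acts contragrediently on $V/W\simeq W^*$. It thus has
determinant $1$ and lies in $\Ad G$. Moreover, $-1\in G$ exchanges $z$ and $-z$.
So $\cF$ is a principal $G$-bundle.

Consider the map $\cF\times\Sigma\to\sS$ given by
$((u,z),\psi)\mapsto u(\psi)\otimes z$. By \eqref{group}, it sends
$((u,z)\cdot s,\psi)$ to
\[
u(s\psi s^{-1})\otimes\kappa(s)^{-1}z=u(s\psi)\otimes z .
\]
Therefore $\sS=\cF\times_G\Sigma$, where $G$ acts by the spin representation. The
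bundle $\cF\times_G\Spin(V)$ is a double cover of an $\SO(V)$-bundle of
orthonormal frames of $E$. The real frames in the latter define an orientation of
$M$, and their preimage is a spin structure with spinor bundle $\sS$.

Now let $f$ be quantizable. In a local section $(u,z)$ of $\cF$ we have $D_f=X+B$,
where $B$ preserves $W$. This derivation acts on the Clifford bundle as
$X+[\tau(B),\cdot\,]$. It multiplies $u(\nu)$ by $\tr(B|_W)$, and hence $z$ by
$-\frac12\tr(B|_W)$. By \eqref{alg}, the operator \eqref{gq} is then given by
\[
\frac\bi\hbar\,\cQ_\GQ(f)\psi=X\psi+[\tau(B),\psi]-\tfrac12\tr(B|_W)\psi
=X\psi+\tau(B)\psi=D_f^\sS\psi .\qedhere
\]
\end{proof}

\subsection{The Lie derivative of spinors}

\begin{proof}[Proof of Theorem \ref{main}]
Part (1) follows from Lemma \ref{key}(1), Lemma \ref{ideal} and Proposition
\ref{spinor}.

For part (2), define a linear map $\cQ$ on $\cA_{\le2}$ by
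\begin{equation}\label{Q}
\cQ(h)=h,\qquad \cQ(v)=\frac{v_i\gamma^i}{\sqrt2},\qquad
\cQ(f_{X,A})=\frac\hbar\bi\,(\nabla_X+A)^\sS
=\frac\hbar\bi\Big(\nabla_X+\tfrac14A_{ij}\gamma^i\gamma^j\Big).
\end{equation}
By Lemma \ref{ideal} and Proposition \ref{spinor}, it agrees with \eqref{gq} on all
quantizable elements of $\cA_{\le2}$. Taking $X=0$ shows that it obeys
\eqref{weyl}. To prove uniqueness, glue the trivial connections of local sections
of $\cF$ by a partition of unity. This gives a metric connection
$X\mapsto\nabla_X+A'(X)$ that preserves $N$. Then
$f_{X,A}=f_{X,A'(X)}+f_{0,A-A'(X)}$ is the sum of a quantizable function and a
quadratic form in $\xi$. Hence $\cQ$ is the required map $\cQ_\GQ$.

It remains to check the bracket relation. For two functions of degree $1$, it is
the Clifford relation. If one function has degree $2$, it follows from
\eqref{functor} and Lemma \ref{ham}, because $D_{\{f,f'\}}=[D_f,D_{f'}]$ on
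$\cA_2$ by the Jacobi identity. In the other cases both sides vanish.

For part (3), take $A=0$ in \eqref{Q} to get $J_X$. Take
$A_{ij}=\partial_{[j}X_{i]}$ to get $\cJ_X$, by Proposition \ref{comoment}, and
compare with \eqref{kos}.

Finally, let $M$ be a spin manifold. On the domain of a spin frame $u$, choose
$N=u(W)$ and a trivial $\delta$, generated by $z$ with $z^2=u(\nu)^{-1}$. The
section $(u,z)$ identifies $I\otimes\delta$ with the given spinor bundle,
compatibly with Clifford multiplication and spin lifts. Formula \eqref{Q} does not
involve $N$, so these local quantizations agree on overlaps.
\end{proof}

\begin{rmk}
Let $(x^i,\tilde p_i,\tilde\xi^a)$ be the Darboux coordinates attached to an
orthonormal frame. Then $H_{\tilde p_i}$ kills the $\tilde\xi^a$, so \eqref{Q}
gives the local formula $\cQ_\GQ(\tilde p_i)=\frac\hbar\bi\partial_i$ of
\cite{Mic12}. That paper leaves open whether, in indefinite signature, the
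hypotheses on $N$ force $M$ to be spin. Proposition \ref{spinor} shows that they
do, in the sense of Section \ref{lift}.
\end{rmk}

\section{Conformally invariant spinor differential operators}\label{S5}

In this section $n\ge2$ has either parity, and $(M,g)$ is as in Theorem
\ref{second}. In a conformal chart, $g=e^{2\varphi}\eta$ with $\eta$ flat. As in
\cite{Mic12}, the sheaf $\conf(M,g)$ is locally the algebra
$\mathrm o(p+1,q+1)$ spanned by the translations, the rotations, the dilation and
the fields $\bar X_i=x_jx^j\partial_i-2x_ix^j\partial_j$. For $n\ge3$ these are
all the conformal vector fields, by Liouville's theorem. For $n=2$ we assume that
the charts are chosen so that these algebras agree on overlaps. An operator
$T\in\mathsf D^{\lambda,\mu}$ is \emph{invariant} if
$\sL_X^\mu T=T\sL_X^\lambda$ for all local $X\in\conf(M,g)$, where
$\sL^\lambda_X$ is the Lie derivative of spinor $\lambda$-densities.

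We trivialize spinors by the frame $e^{-\varphi}\partial_i$ and densities by $|dx|$.
The matrices $\gamma^i$ are then constant, and indices are moved with $\eta$. By
Proposition \ref{comoment}, the matrix $B$ of $D_{\cJ_X}$ is skew and differs from
$-\partial_iX_j$ by a scalar. Hence
\[
\sL_X^\lambda=X^i\partial_i+\tau(B)+n\lambda\sigma,\qquad
B_{ij}=-\partial_{[i}X_{j]},\qquad
\partial_iX_j+\partial_jX_i=2\sigma\eta_{ij},
\]
where $\sigma$ now denotes the conformal factor of $X$ for $\eta$. Put
$\ds=\gamma^i\partial_i$, $a=\gamma^i\partial_i\sigma$ and
$t=n\lambda-\frac{n-1}2$.

\begin{lem}\label{tele}
For all $k\ge0$,
\begin{equation}\label{defect}
\ds^k\,\sL_X^\lambda-\sL_X^{\lambda+k/n}\,\ds^k
=\sum_{j=0}^{k-1}(t+j)\,\ds^{\,k-1-j}\,a\,\ds^{\,j}.
\end{equation}
\end{lem}

\begin{proof}
The first order part of $[\ds,\sL_X^\lambda]$ is
$\gamma^j(\partial_jX_i-B_{ij})\partial^i=\sigma\ds$. Differentiating the conformal
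Killing equation gives
$\partial_iB_{jl}=\eta_{ij}\partial_l\sigma-\eta_{il}\partial_j\sigma$, so
$\partial_i\tau(B)=-\frac14[a,\gamma_i]$. From $\gamma^i\gamma_i=-n$ and
$\gamma^ia\gamma_i=(n-2)a$ we get
\begin{equation}\label{contract}
\tfrac14\gamma^i[a,\gamma_i]=\tfrac{n-1}2\,a .
\end{equation}
So the zeroth order part is $ta$. As $\sL_X^{\lambda+1/n}=\sL_X^\lambda+\sigma$,
this proves the case $k=1$. Now take this case at weight $\lambda+j/n$, multiply it
by $\ds^{\,k-1-j}$ on the left and by $\ds^{\,j}$ on the right, and sum over $j$.
The sum telescopes to \eqref{defect}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
We first work in a connected conformal chart, with an operator $T\ne0$.

\emph{Similarities.} Invariance under translations means that $T=P(\partial)$ for a
matrix-valued polynomial $P$ on $V$. Invariance under the dilation means that $P$ is
homogeneous of degree $k=n(\mu-\lambda)$. Invariance under rotations means, after
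complexifying and integrating, that $P(svs^{-1})=sP(v)s^{-1}$ for
$s\in\Spin(V)$.

Let $(e_i)$ be a basis of $V$ with $g(e_i,e_j)=\delta_{ij}$. Conjugation by $e_ie_j$
sends $e_1$ to $\pm e_1$, so it multiplies $P(e_1)$ and $e_1^k$ by the same sign.
Thus $P(e_1)e_1^{-k}$ commutes with the even Clifford algebra. By Schur's lemma it
equals $b+c\chi$: there are two inequivalent half-spin modules if $n$ is even, and a
single irreducible module if $n$ is odd. Every non-null vector is a multiple of a
conjugate of $e_1$. Hence $P(v)=(b+c\chi)v^k$ for all $v$, that is,
$T=(b+c\chi)\ds^k$. Conversely, such a $T$ is invariant under similarities by
\eqref{defect}, since $a=0$ for them and $\chi$ commutes with $\sL_X^\mu$.

\emph{Special conformal fields.} For $\bar X_i$ we have $a=-2\gamma_i$, a constant.
By \eqref{defect}, $T$ is therefore invariant if and only if
\[
(b+c\chi)\sum_{j=0}^{k-1}(t+j)\,v^{k-1-j}\,a\,v^j=0\qquad\text{for all }a,v\in V.
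\]
By density we may take $v$ non-null. By linearity in $a$, it suffices to test $a=v$
and non-null $a\perp v$. In the first case $a$ commutes with $v$, and in the second
it anticommutes. In both cases $v^{k-1}a$ is invertible. So the condition is
\[
\sum_{j=0}^{k-1}(t+j)=0\qquad\text{and}\qquad\sum_{j=0}^{k-1}(-1)^j(t+j)=0 .
\]
For $k=0$ there is no constraint. For even $k>0$ the second sum is $-k/2\neq0$. For
odd $k$ the two sums are $k(t+\frac{k-1}2)$ and $t+\frac{k-1}2$, and they vanish
exactly when $\lambda=\frac{n-k}{2n}$. This is the stated list, in a chart.

\emph{Globalization.} For odd $k$, the principal symbol of $\ds^k$ is the $k$-th
power of Clifford multiplication for $g$, times $|\vol_g|^{k/n}$. It does not depend
on the chart. The operators $\ds^k$ of two charts therefore differ by an invariant
operator of order less than $k$. This difference is zero, because a nonzero invariant
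operator with these weights has order $k$. So $\Ds_k$ is global. The operator
$b+c\chi$ is locally constant, and hence constant on $M$.

Finally, in our frame the spinor connection is
$\nabla_i=\partial_i+\frac14[\gamma^j\partial_j\varphi,\gamma_i]$. By
\eqref{contract}, the Dirac operator of $g$ is then
$e^{-\frac{n+1}2\varphi}\,\ds\,e^{\frac{n-1}2\varphi}$. This is $\Ds_1$, written with
$|\vol_g|=e^{n\varphi}|dx|$ in place of $|dx|$.
\end{proof}

\section{Outlook}

Apart from Proposition \ref{comoment} and its use for $\cJ_X$, Sections \ref{S3} and
\ref{S4} never use that $E$ is the tangent bundle. The same argument quantizes the
degree $2$ symplectic graded manifold \cite{Roy02} of any pseudo-Euclidean bundle
whose complexification has a maximal isotropic subbundle of half its rank and with
even first Chern class. It thus supplies, in that case, the spinor bundle which
\cite{GMX} takes as input.

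Two questions of \cite{Mic12} are not settled here. One is to quantize a general spin
manifold by a single global polarization. The other is to classify the Lie derivatives
of spinors. By Lemma \ref{ham}, the second amounts to classifying the bracket-preserving
lifts of a Lie algebra of vector fields to metric derivations.

\end{document}
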